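\documentclass[a4paper,reqno]{amsart}

\usepackage[main=british]{babel}
\usepackage[T1]{fontenc}
\usepackage{microtype,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainresult}{Main result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\any}{\,\cdot\,}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\derg}{\mfg'}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Balanced and SKT metrics on solvmanifolds]{Balanced and SKT
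metrics on solvmanifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A conjecture of Fino and Vezzoni asserts that a compact complex
  manifold is K\"ahler as soon as it carries an SKT metric and a
  balanced metric.
  Freibert and Swann verified this for invariant complex structures on
  compact two-step solvmanifolds that are six-dimensional or of pure
  type.
  We give a short self-contained proof of their theorem, valid for
  every compact quotient of a Lie group by a discrete subgroup.
  It simplifies a recent argument of Kwong, from which we take the
  idea of maximising volume.
  A few lines of computation with Lie brackets show that a
  non-K\"ahler invariant SKT metric never has maximal volume in its
  class, and the balanced metric is needed only for one application of
  Stokes' theorem.
\end{abstract}

\maketitle

\tableofcontents

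\section{Introduction}

Many compact complex manifolds have no K\"ahler metric, and so one
looks for weaker conditions to impose on the fundamental
two-form~\( \sigma \) of a Hermitian metric.
Two of these have received particular attention.
In complex dimension~\( n \), the metric is \emph{strong K\"ahler with
torsion (SKT)} if \( dJ^*d\sigma = 0 \), and \emph{balanced} if
\( d(\sigma^{n-1}) = 0 \).
The first condition appears in Bismut's local index
theorem~\cite{Bi}, and the second was studied systematically by
Michelsohn~\cite{Mi}.

Alexandrov and Ivanov~\cite[Remark~1]{AI} observed that a metric
satisfying both conditions is K\"ahler.
For two different metrics, Fino and Vezzoni proposed

\begin{conjecture}[{\cite[Problem~3]{FiV1}, \cite{FiV2}}]
  \label{conj:FV}
  If a compact complex manifold has an SKT metric and a balanced
  metric, then it has a K\"ahler metric.
\end{conjecture}

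Consider a compact manifold \( M = \Gamma\backslash G \), where
\( \Gamma \) is a discrete subgroup of a Lie group~\( G \) with Lie
algebra~\( \mfg \).
A complex structure \( J \) on~\( M \) is \emph{invariant} if it is
induced by a left-invariant one on~\( G \).
Freibert and Swann~\cite{FrSw} proved the conjecture for such
\( (M,J) \) when \( G \) is two-step solvable and either
\( \dim G = 6 \) or \( J \) is of \emph{pure type}.
The latter means that \( \derg = [\mfg,\mfg] \) satisfies one of
\( \derg\cap J\derg = 0 \), \( \derg = J\derg \) and
\( \derg + J\derg = \mfg \).
Their proof goes case by case, using the shear construction and
classification results for SKT Lie algebras.

Fusi and Gentili~\cite{FuG} later treated all two-step solvable
groups.
Kwong~\cite{K} then proved the conjecture for compact discrete
quotients of complex homogeneous spaces with compact isotropy, which
covers every~\( G \).
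Very recently, proofs of the full conjecture have been given by Chen
and Zheng~\cite{CZ} and by Conti and Marigliano~\cite{CM}; both
require substantial analysis.

In this paper, we give an elementary proof of the following statement,
which contains the theorem of Freibert and Swann and is itself
contained in \cite[Corollary~D]{K}.

\begin{mainresult}
  Let \( M = \Gamma\backslash G \) be compact, with an invariant
  complex structure~\( J \).
  If \( (M,J) \) has an SKT metric and a balanced metric, neither
  assumed invariant, then it has an invariant K\"ahler metric.
  In particular, Conjecture~\ref{conj:FV} holds for invariant complex
  structures on compact two-step solvmanifolds that are
  six-dimensional or of pure type.
\end{mainresult}

The simplest earlier proof known to us is Kwong's
\cite[\S2 and Appendix~A]{K}.
It has five steps.
\begin{enumerate}
\item The SKT metric is averaged to an invariant one, \( \sigma_0 \).
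\item The \( (n-1) \)th power of the balanced form is averaged, and
  Michelsohn's theorem on roots of positive \( (n-1,n-1) \)-forms
  turns the result into an invariant balanced metric.
\item Using a perfect pairing between invariant forms, the invariant
  balanced metrics are identified with the critical points of the
  volume on slices \( \{\sigma + (d\alpha)^{1,1} > 0\} \),
  \( \alpha\in\mfg^* \).
\item The slice through \( \sigma_0 \) is shown to be bounded, so the
  volume has a maximum there.
\item The theorem of Alexandrov and Ivanov is applied to the
  maximiser.
\end{enumerate}
A variational description like~(3) appears earlier in work of Dinew
and Popovici~\cite{DP}.

Our proof is a simplification of this one, not an independent method.
We keep steps (1) and~(4), and the idea of~(4) is Kwong's.
Steps (2), (3) and~(5) are dropped, and no balanced metric is ever
constructed.
Instead, Lemma~\ref{le:trace} exhibits one explicit direction in which
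the volume of a non-K\"ahler SKT metric increases.
This lemma is the invariant case of a known identity, see
Remark~\ref{re:credit}, but on a Lie algebra it follows just by
writing out the six terms of an exterior derivative.
As a result the whole proof uses no connection, Hodge star or
Lefschetz decomposition, and relies on none of the papers cited.
Its central part, Theorem~\ref{th:alternative}, does not even need
\( \mfg \) to be unimodular.

We fix notation and recall averaging in~\S\ref{sec:prelims}.
The algebraic part of the argument is in~\S\ref{sec:SKT}.
In \S\ref{sec:compatibility} we deduce the main result, together with
its counterpart for unimodular Lie algebras.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Hermitian geometry}

Let \( (M,J) \) be a complex manifold of real dimension~\( 2n \).
For a form \( \beta \), put
\( J^*\beta \coloneqq \beta(J\any,\dots,J\any) \).
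The \( (1,1) \)-part of a real two-form \( \varphi \) is
\( \varphi^{1,1} = \frac12(\varphi + J^*\varphi) \).
If \( \varphi \) is of type \( (1,1) \), then
\( g_\varphi \coloneqq \varphi(\any,J\any) \) is symmetric, and we
write \( \varphi > 0 \) or \( \varphi\geqslant 0 \) when
\( g_\varphi \) is positive definite or positive semi-definite.
We identify a Hermitian metric \( g \) with its fundamental form
\( \sigma = g(J\any,\any) > 0 \), so that \( g = g_\sigma \).

\begin{definition}
  A Hermitian metric \( \sigma \) is \emph{K\"ahler} if
  \( d\sigma = 0 \), \emph{balanced} if \( d(\sigma^{n-1}) = 0 \), and
  \emph{SKT} if \( dJ^*d\sigma = 0 \).
\end{definition}

On \( (1,1) \)-forms, \( dJ^*d = -2i\partial\overline\partial \).
For a one-form \( \alpha \) we have
\( (d\alpha)^{1,1} = \partial\alpha^{0,1} +
\overline\partial\alpha^{1,0} \), and so
\begin{equation}
  \label{eq:exact}
  dJ^*d\bigl((d\alpha)^{1,1}\bigr) = 0.
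\end{equation}

Given a Hermitian metric \( \sigma \) and an orthonormal basis
\( e_1,\dots,e_{2n} \), set
\begin{equation*}
  \tr_\sigma\varphi \coloneqq \sum_{i=1}^{2n}\varphi(e_i,Je_i).
\end{equation*}
This equals \( \tr_\sigma\varphi^{1,1} \), and is the trace of
\( g_{\varphi^{1,1}} \) with respect to \( g_\sigma \).
In particular, it is positive wherever \( \varphi^{1,1} \) is non-zero
and positive semi-definite.
Evaluation on a unitary basis gives
\begin{equation}
  \label{eq:wedge}
  (\tr_\sigma\varphi)\,\sigma^n = 2n\,\varphi\wedge\sigma^{n-1}.
\end{equation}

\subsection{Invariant structures}

Left-invariant tensors on \( G \) descend to
\( M = \Gamma\backslash G \), where they are called \emph{invariant}.
We identify them with tensors on~\( \mfg \), and use the terms above
for Lie algebras accordingly.
Complex structures are always integrable.
For \( \beta\in\Lambda^k\mfg^* \),
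\begin{equation}
  \label{eq:d}
  d\beta(X_0,\dots,X_k) = \sum_{a<b}(-1)^{a+b}
  \beta([X_a,X_b],X_0,\dots,\widehat{X_a},\dots,\widehat{X_b},\dots,X_k).
\end{equation}

The next result is due to Ugarte~\cite{U}, following
\cite{Be,FiG}.
We include the proof.

\begin{proposition}
  \label{pro:average}
  Let \( M = \Gamma\backslash G \) be compact, with an invariant
  complex structure~\( J \).
  If \( (M,J) \) has an SKT metric, then so does \( (\mfg,J) \).
\end{proposition}

\begin{proof}
  Fix a positively oriented invariant volume form \( \mu \).
  For \( X\in\mfg \), the form \( d(X\hook\mu) \) is a constant
  multiple of~\( \mu \) with integral zero, so it vanishes.
  Thus \( \int_M X(f)\,\mu = \int_M d(fX\hook\mu) = 0 \) for each
  smooth function~\( f \).

  For a \( k \)-form \( \beta \) on \( M \), define
  \( \av\beta\in\Lambda^k\mfg^* \) by
  \begin{equation*}
    (\av\beta)(X_1,\dots,X_k) \coloneqq \int_M\beta(X_1,\dots,X_k)\,\mu.
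  \end{equation*}
  On invariant vector fields, \( d\beta \) differs from the right-hand
  side of~\eqref{eq:d} by terms of the form \( X(f) \), so \( \av \)
  commutes with~\( d \).
  It also commutes with \( J^* \) and preserves positivity of
  \( (1,1) \)-forms.
  Hence it takes SKT metrics to SKT metrics.
\end{proof}

\section{SKT and K\"ahler Lie algebras}
\label{sec:SKT}

In this section \( \mfg \) is any real Lie algebra of
dimension~\( 2n \) with a complex structure~\( J \).

\begin{theorem}
  \label{th:alternative}
  Let \( \sigma_0 \) be an SKT metric on \( (\mfg,J) \).
  Then there is an \( \alpha\in\mfg^* \) such that either
  \begin{enumerate}
  \item[\textup{(i)}] \( \sigma_0 + (d\alpha)^{1,1} \) is a K\"ahler
    metric, or
  \item[\textup{(ii)}] \( (d\alpha)^{1,1} \) is non-zero and positive
    semi-definite.
  \end{enumerate}
\end{theorem}

The proof rests on one computation.

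\begin{lemma}
  \label{le:trace}
  Let \( \sigma \) be an SKT metric on \( (\mfg,J) \) with orthonormal
  basis \( e_1,\dots,e_{2n} \).
  Put \( H \coloneqq J^*d\sigma \) and
  \( \tau \coloneqq \sum_j H(\any,e_j,Je_j)\in\mfg^* \).
  Then
  \begin{equation*}
    \tr_\sigma d\tau = \frac23\sum_{i,j,k}H(e_i,e_j,e_k)^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  Write \( g = g_\sigma \) and \( H_{ijk} = H(e_i,e_j,e_k) \).
  By~\eqref{eq:d}, \( -H(X,Y,Z) \) is the cyclic sum of
  \( g([JX,JY],Z) \).
  As \( H_{ijk} \) is invariant under cyclic permutations, it follows
  that
  \begin{equation*}
    Q \coloneqq \sum_{i,j}H([Je_i,Je_j],e_i,e_j)
    = \sum_{i,j,k} g([Je_i,Je_j],e_k)\,H_{ijk}
    = -\frac13\sum_{i,j,k}H_{ijk}^2.
  \end{equation*}
  Evaluating the SKT condition \( dH = 0 \) on
  \( e_i,Je_i,e_j,Je_j \) gives
  \begin{equation*}
    \begin{split}
      0 ={}& -H([e_i,Je_i],e_j,Je_j) - H([e_j,Je_j],e_i,Je_i)\\
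      &+ H([Je_i,Je_j],e_i,e_j) - H([e_i,Je_j],Je_i,e_j)\\
      &- H([Je_i,e_j],e_i,Je_j) + H([e_i,e_j],Je_i,Je_j).
    \end{split}
  \end{equation*}
  Now sum over \( i \) and~\( j \).
  The first two terms each give
  \( -\sum_i\tau([e_i,Je_i]) = \tr_\sigma d\tau \), and the third
  gives~\( Q \).
  The sum over either index is the trace of a bilinear form, so may be
  computed in the orthonormal basis \( Je_1,\dots,Je_{2n} \) instead.
  Doing this for \( i \) in the fourth term, for \( j \) in the fifth,
  and for both indices in the sixth, turns each of them into the
  third.
  Thus \( 0 = 2\tr_\sigma d\tau + 4Q \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alternative}]
  Consider the finite-dimensional vector space
  \( V \coloneqq \{(d\alpha)^{1,1} : \alpha\in\mfg^*\} \) and the
  closed set
  \begin{equation*}
    K \coloneqq \{\sigma\in\sigma_0+V : \sigma\geqslant 0\}.
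  \end{equation*}
  If \( K \) contains a sequence \( \sigma_m \) with
  \( \norm{\sigma_m}\to\infty \), for some norm on
  \( \Lambda^2\mfg^* \), then a subsequence of
  \( \sigma_m/\norm{\sigma_m} \) converges to a non-zero positive
  semi-definite element of~\( V \).
  This is case~(ii).

  Otherwise \( K \) is compact.
  Choose \( \sigma\in K \) maximising \( \det g_\sigma \), computed in
  a fixed basis of~\( \mfg \).
  Since \( \det g_\sigma\geqslant\det g_{\sigma_0} > 0 \), we have
  \( \sigma > 0 \), and \( \sigma \) is SKT by~\eqref{eq:exact}.
  With \( \tau \) as in Lemma~\ref{le:trace}, the form
  \( \sigma_t = \sigma + t(d\tau)^{1,1} \) lies in \( K \) for
  small~\( t \), and
  \begin{equation*}
    \det g_{\sigma_t}
    = \bigl(1 + t\tr_\sigma d\tau + O(t^2)\bigr)\det g_\sigma.
  \end{equation*}
  Maximality forces \( \tr_\sigma d\tau = 0 \), so \( H = 0 \) by the
  lemma.
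  Hence \( d\sigma = 0 \), and we are in case~(i).
\end{proof}

\begin{remark}
  \label{re:credit}
  Up to a constant factor, \( J^*\tau \) is the Lee form, and
  Lemma~\ref{le:trace} is the invariant case of the identity behind
  \cite[Remark~1]{AI}.
  See \cite[Lemma~1]{CZ} for the general version in terms of the Chern
  torsion.
  The direction \( (d\tau)^{1,1} \) is that of the pluriclosed flow of
  Streets and Tian~\cite{ST} with its Chern--Ricci term removed, and
  growth of volume along such flows is used in \cite[\S3]{K} and
  in~\cite{CZ}.
  Case~(ii) is the invariant form of Michelsohn's obstruction to
  balanced metrics~\cite{Mi}.
\end{remark}

\section{Compatibility of balanced and SKT metrics}
\label{sec:compatibility}

It remains to see that a balanced metric excludes case~(ii) of
Theorem~\ref{th:alternative}.

\subsection{Compact quotients}

\begin{proof}[Proof of the main result]
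  Proposition~\ref{pro:average} provides an SKT metric on
  \( (\mfg,J) \), so Theorem~\ref{th:alternative} applies.
  Let \( \hat\sigma \) be a balanced metric on~\( M \).
  For each \( \alpha\in\mfg^* \), equation~\eqref{eq:wedge} and
  \( d(\hat\sigma^{n-1}) = 0 \) give
  \begin{equation}
    \label{eq:Stokes}
    (\tr_{\hat\sigma}d\alpha)\,\hat\sigma^n
    = 2n\,d(\alpha\wedge\hat\sigma^{n-1}).
  \end{equation}
  The right-hand side has integral zero by Stokes' theorem.
  In case~(ii), \( \tr_{\hat\sigma}d\alpha \) would be positive at
  every point of~\( M \), a contradiction.
  So case~(i) holds, and the K\"ahler metric on \( (\mfg,J) \)
  descends to~\( M \).
\end{proof}

\subsection{Unimodular Lie algebras}

Freibert and Swann also ask whether the conjecture holds for
left-invariant metrics on unimodular Lie groups, with no lattice
assumed \cite[Question~1.2]{FrSw}, and show that it does in their
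cases.
The same argument answers this in general.

\begin{theorem}
  \label{th:unimodular}
  Let \( \mfg \) be a unimodular Lie algebra with a complex
  structure~\( J \).
  If \( (\mfg,J) \) has an SKT metric and a balanced metric, then it
  has a K\"ahler metric.
\end{theorem}

\begin{proof}
  For \( X\in\mfg \) and \( \mu\in\Lambda^{2n}\mfg^* \), we have
  \( d(X\hook\mu) = -\tr(\ad(X))\,\mu = 0 \).
  So \( d \) vanishes on \( \Lambda^{2n-1}\mfg^* \).
  If \( \hat\sigma \) is the balanced metric, then \eqref{eq:Stokes}
  gives \( \tr_{\hat\sigma}d\alpha = 0 \) for all
  \( \alpha\in\mfg^* \), which rules out case~(ii) of
  Theorem~\ref{th:alternative}.
\end{proof}

We finish with an example from \cite[\S4.2]{FrSw}, which shows that
unimodularity cannot be omitted here and illustrates
Lemma~\ref{le:trace}.

\begin{example}
  Let \( \mfg \) have basis \( e_1,\dots,e_6 \), with non-zero
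  brackets \( [e_1,e_2] = e_2 \) and \( [e_3,e_4] = e_5 \), and put
  \( Je_{2i-1} = e_{2i} \).
  This algebra is not unimodular, and Freibert and Swann show that
  \( (\mfg,J) \) has SKT and balanced metrics but no K\"ahler metric.
  So case~(ii) of Theorem~\ref{th:alternative} must occur.
  Indeed, in terms of the dual basis, the SKT metric
  \( \sigma = e^{12}+e^{34}+e^{56} \) has \( H = -e^{345} \) and
  \( \tau = -2e^5 \).
  Thus \( d\tau = 2e^{34} \) is non-zero and positive semi-definite,
  and both sides of the identity in Lemma~\ref{le:trace} are equal
  to~\( 4 \).
\end{example}

\end{document}
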